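\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\renewcommand{\phi}{\varphi}

\title[Flat stacks and royal measures]{Flat stacks and the GIKN construction: royal measures up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Royal measures are the limits of periodic measures produced by the method of Gorodetski, Ilyashenko, Kleptsyn, and Nalsky (GIKN). They are known to be loosely Kronecker and to have rank one. We determine them up to isomorphism: an aperiodic ergodic system is isomorphic to a royal measure if and only if it has rank one by flat stacks. This class contains every aperiodic ergodic rotation and a generic automorphism, but not every rigid system of rank one.

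The whole class occurs among the nonhyperbolic royal measures of a single map. We prove this for the GIKN step skew products, and for an open and dense set of robustly transitive nonhyperbolic diffeomorphisms that are partially hyperbolic with one-dimensional centre.
\end{abstract}
\maketitle

\section{Introduction}

An ergodic measure of a diffeomorphism is \emph{nonhyperbolic} if one of its Lyapunov exponents is zero. Gorodetski, Ilyashenko, Kleptsyn, and Nalsky \cite{GIKN} obtained such measures as limits of periodic measures. Each periodic orbit in their sequence copies its predecessor for most of the time and uses the remaining time to weaken an exponent. The scheme was axiomatised in \cite{BDG} and has been applied in many settings, see for example \cite{BZ,CD,DG,KN}. Following Kwietniak and \L\k{a}cka \cite{KL}, we call the limit measures \emph{royal}.

The main theorem of \cite{KL} says that aperiodic royal measures are loosely Kronecker. Thus they have zero entropy and lie in a single Kakutani equivalence class. That class is large: it contains the irrational rotations as well as mixing systems. Kwietniak, \L\k{a}cka, and Trilles have since shown that royal measures have rank one. We know their result only from its quotations in \cite[Theorem 2.4]{CD}, where the orbits satisfy a separation condition, and in \cite[Remark 2.7]{DGWY}. Both theorems give necessary conditions. We are not aware of an earlier description of the systems that actually occur.

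Here we give such a description (Theorem \ref{thm:main}): \emph{an aperiodic ergodic system is isomorphic to a royal measure if and only if it has rank one by flat stacks}. The latter means that the system is approximated by Rokhlin towers whose top level returns almost entirely to the base. It is a form of the good cyclic approximation of Katok and Stepin \cite{KS,Katok}. Necessity (Theorem \ref{thm:flat}) holds for every continuous map, needs no separation condition, and gives towers whose heights are the periods of the approximating orbits. It implies both earlier theorems. It also shows that royal measures are rigid, hence never mixing. The condition is strictly stronger than rank one and rigidity together (Example \ref{ex:Katok}).

Most of our work goes into the converse, which we prove in the setting for which the method was designed. \emph{Every system with flat stacks is isomorphic to a nonhyperbolic royal measure of any given GIKN step skew product}, and the measure can be taken with full support. The same realisation holds for an open and dense set of robustly transitive nonhyperbolic diffeomorphisms that are partially hyperbolic with one-dimensional centre, with full support for a residual set. Our periodic orbits obey the quantitative conditions used to control exponents and to rule out atoms. So these conditions do not restrict the isomorphism type any further. In particular, each of these maps has nonhyperbolic royal measures isomorphic to any prescribed aperiodic ergodic rotation, and others which are weakly mixing (Corollary \ref{cor:examples}).

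In the usual construction one may follow an orbit for as long as one likes before leaving it. We do not have this freedom. The given system dictates the periods and the times at which the new orbit must change phase along the old one, and its towers may become flat arbitrarily slowly. We therefore show that a change of phase costs a number of periods which depends only on a bound for the exponent and on a relative accuracy. Both are fixed \emph{before} the orbit is chosen.

Several ingredients are borrowed. Weakening an exponent by an expanding tail is the idea of \cite{GIKN}. Producing such tails in a flip-flop configuration \cite{BBD} and closing them with the Liao--Gan shadowing lemma \cite{Gan} is due to Bonatti and Zhang \cite{BZ}. Lemma \ref{lem:criterion} adapts the standard passage from names to towers for rank one \cite{Fer,ORW}. Building an isomorphism by successive approximation is familiar from universality theorems such as \cite{QS}.

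Our classification concerns isomorphism types. It does not say which individual invariant measures of a map are royal. Also, we do not prove the realisation theorem inside the possibly non-isolated homoclinic classes of \cite{DG}.

\subsection*{Organisation of the paper}
Section \ref{sec:basics} introduces flat stacks and restates the definition in terms of maps to cyclic groups. Section \ref{sec:GIKN} recalls the GIKN construction, and Section \ref{sec:flat} proves that royal measures have flat stacks. In Section \ref{sec:orbits} we list four hypotheses on a homeomorphism and use them to find periodic orbits with a prescribed itinerary. Section \ref{sec:realise} deduces the realisation theorem. Section \ref{sec:smooth} verifies the hypotheses for skew products and diffeomorphisms. The classification and its consequences are in Section \ref{sec:main}.

\section{Basic definitions and notation}\label{sec:basics}

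We write $\Z_q=\Z/q\Z$ and identify it with $\{0,\ldots,q-1\}$ when convenient. Intervals of times consist of integers.

\subsection{Dynamical systems}
Throughout, $(X,\rho)$ is a compact metric space and $T\colon X\to X$ is continuous. For $\phi\colon X\to\R$ we put $\phi_n=\sum_{j<n}\phi\circ T^j$. By a \emph{system} $(Y,\nu,S)$ we mean an ergodic automorphism $S$ of a nonatomic standard probability space $(Y,\nu)$. An ergodic $T$-invariant measure is either carried by a periodic orbit or nonatomic. In the second case we call it \emph{aperiodic}.

\subsection{Flat stacks}
We use the terminology of King \cite{King}, see also \cite{Fer}.

\begin{defn}\label{def:flat}
A system $(Y,\nu,S)$ has \emph{flat stacks} with heights $(h_n)$ if there are measurable sets $B_n$ such that the \emph{levels} $B_n,SB_n,\ldots,S^{h_n-1}B_n$ are pairwise disjoint and
\begin{enumerate}[(a)]
\item for every measurable $A$ there are unions $A_n$ of levels of the $n$-th tower with $\nu(A\triangle A_n)\to0$;
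\item $h_n\,\nu(B_n\triangle S^{h_n}B_n)\to0$.
\end{enumerate}
\end{defn}

Condition (a) alone defines \emph{rank one}, and it forces $h_n\to\infty$. Together, (a) and (b) give $\nu(A\triangle S^{h_n}A)\to0$ for every $A$, that is, $S$ is \emph{rigid} along $(h_n)$.

\subsection{Clocks}
A \emph{clock of height $h$} is a measurable map $\theta\colon Y\to\Z_h$. Its \emph{defect} is $\df(\theta)=\nu(D_\theta)$, where $D_\theta=\{\theta\circ S\ne\theta+1\}$. A sequence of clocks $\theta_n$ of heights $h_n$ is \emph{accurate} if $h_n\df(\theta_n)\to0$. It is \emph{generating} if for every measurable $A$ there are $I_n\subset\Z_{h_n}$ with $\nu(A\triangle\theta_n^{-1}(I_n))\to0$.

The sets $\{\theta=i\}\triangle\{\theta\circ S=i+1\}$ lie in $D_\theta$ and cover it at most twice. Hence the function $i\mapsto\nu(\theta=i)$ has total variation at most $2\df(\theta)$ around the cycle $\Z_h$, and
\begin{equation}\label{eq:uniform}
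|\nu(\theta=i)-1/h|\le\df(\theta)\qquad\text{for all }i\in\Z_h.
\end{equation}

\begin{lem}\label{lem:clocks}
A system has flat stacks with heights $(h_n)$ if and only if it has an accurate generating sequence of clocks with these heights.
\end{lem}
\begin{proof}
Given a tower with base $B$ and height $h$, let $\theta(y)$ be the residue modulo $h$ of the least $j\ge0$ with $S^{-j}y\in B$. Then $\theta=j$ on the level $S^jB$, and $S(D_\theta)\subset B\setminus S^hB$. So (a) and (b) yield generating and accurate clocks.

Conversely, given a clock $\theta$ of height $h$, let $B=\{\theta\circ S^j=j\text{ for }0\le j<h\}$. The sets $S^jB\subset\{\theta=j\}$, $0\le j<h$, are disjoint. The set $\{\theta=0\}\setminus B$ is covered by the sets $S^{-j}(D_\theta\cap\{\theta=j\})$, $0\le j<h$, so it has measure at most $\df(\theta)$. By \eqref{eq:uniform} the tower has measure at least $1-2h\df(\theta)$, which gives (a). Since $S^hB\setminus\{\theta=0\}\subset S(D_\theta)$, we also get $\nu(S^hB\setminus B)\le2\df(\theta)$, which gives (b).
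\end{proof}

A \emph{break} of a map $w\colon\Z_{q'}\to\Z_q$ is an element $i$ with $w(i+1)\ne w(i)+1$.

\begin{lem}\label{lem:breaks}
Let $(\theta_k)$ be an accurate generating sequence of clocks of heights $h_k$, and let $\theta$ be a clock of height $q$ with $q\df(\theta)<\eps/2$. There are maps $w_k\colon\Z_{h_k}\to\Z_q$ such that $\nu(\theta\ne w_k\circ\theta_k)\to0$ and, for large $k$, the map $w_k$ has at most $\eps h_k/q$ breaks.
\end{lem}
\begin{proof}
As the sequence is generating, there are $w_k$ for which $Z_k=\{\theta\ne w_k\circ\theta_k\}$ satisfies $\nu(Z_k)\to0$. If $\theta_k(y)$ is a break of $w_k$, then $y\in D_\theta\cup D_{\theta_k}\cup Z_k\cup S^{-1}Z_k$. For large $k$ this union has measure less than $\eps/(2q)$, while each fibre of $\theta_k$ has measure at least $1/(2h_k)$ by \eqref{eq:uniform}.
\end{proof}

\section{GIKN construction}\label{sec:GIKN}

We use the definitions of \cite{BDG} in the form given in \cite[Section 3]{KL}.

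\begin{defn}
Let $\Gamma$ and $\Gamma'$ be periodic orbits of $T$. Then $\Gamma'$ is a \emph{$(\gamma,\kappa)$-good approximation} of $\Gamma$ if some $\Delta\subset\Gamma'$ with $|\Delta|\ge\kappa|\Gamma'|$ admits a constant-to-one surjection $\psi\colon\Delta\to\Gamma$ such that $\rho(T^jy,T^j\psi(y))<\gamma$ for $y\in\Delta$ and $0\le j<|\Gamma|$.

Periodic orbits $\Gamma_1,\Gamma_2,\ldots$ with $|\Gamma_n|\nearrow\infty$ form a \emph{GIKN sequence} if each $\Gamma_{n+1}$ is a $(\gamma_n,\kappa_n)$-good approximation of $\Gamma_n$, where $\gamma_n,\kappa_n>0$, $\sum\gamma_n<\infty$, and $\prod\kappa_n>0$.
\end{defn}

We denote by $\mu_n$ the invariant probability measure on $\Gamma_n$.

\begin{thm}[{\cite{GIKN}, \cite[Lemma 2.5]{BDG}, \cite[Theorem 3.3]{KL}}]\label{thm:GIKN}
For every GIKN sequence the measures $\mu_n$ converge weak$^*$ to an ergodic measure $\mu$, and $\supp\mu=\bigcap_k\overline{\bigcup_{n\ge k}\Gamma_n}$.
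\end{thm}

Such a limit is a \emph{royal measure}. In applications one also has a continuous function $\phi$ whose integral is the central Lyapunov exponent. Put $\chi_n=\int\phi\,d\mu_n$, and let $d_n$ be the least distance between distinct points of $\Gamma_n$. We call a GIKN sequence \emph{strict} if there are $C>0$ and $0<\alpha<1$ such that one can take
\[
\kappa_n=1-C|\chi_n|,\qquad|\chi_{n+1}|<\alpha|\chi_n|,\qquad\gamma_n<\frac{\min_{i\le n}d_i}{3\cdot2^n}.
\]
These are the conditions of \cite[Theorem 3.5]{KL}. They imply $\int\phi\,d\mu=0$.

\section{Royal measures have flat stacks}\label{sec:flat}

\begin{thm}\label{thm:flat}
Let $\mu$ be an aperiodic royal measure given by a GIKN sequence $(\Gamma_n)$. Then $T$ is invertible modulo $\mu$, and $(X,\mu,T)$ has flat stacks with heights $(|\Gamma_n|)$.
\end{thm}

The proof rests on the following criterion.

\begin{lem}\label{lem:criterion}
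Let $\mu$ be an aperiodic ergodic measure for $T$. Suppose that there are integers $q_n\ge1$ and maps $\zeta_n\colon\Z_{q_n}\to X$ such that both
\[
r_n=\int\rho(T^{q_n}x,x)\,d\mu(x)\quad\text{and}\quad s_n=\int\min_{i\in\Z_{q_n}}\frac1{q_n}\sum_{j<q_n}\rho\big(T^jx,\zeta_n(i+j)\big)\,d\mu(x)
\]
tend to $0$. Then $T$ is invertible modulo $\mu$ and has flat stacks with heights $(q_n)$.
\end{lem}
\begin{proof}
For continuous $g$ we have $g\circ T^{q_n}\to g$ in $L^2(\mu)$. So the isometry $g\mapsto g\circ T$ of $L^2(\mu)$ is onto, and $T$ is invertible modulo $\mu$.

Choose integers $K_n\to\infty$ with $K_nr_n\to0$. Put $m=K_nq_n$ and
\[
g_n(x)=\min_{i\in\Z_{q_n}}\frac1m\sum_{j<m}\rho\big(T^jx,\zeta_n(i+j)\big),
\]
and let $i(x)$ be the least minimiser. Since $\int\rho(T^{kq_n+j}x,T^jx)\,d\mu\le kr_n$, we have $\int g_n\,d\mu\le s_n+K_nr_n\to0$.

Take a Rokhlin tower of height $m$ and measure at least $1-1/n$. One of its levels $E$ satisfies $m\int_Eg_n\,d\mu\le\int g_n\,d\mu$, and $E$ is itself the base of a tower with the same height and measure. Write almost every $y$ as $T^jx$ with $x\in E$ and $j\ge0$ minimal, and put $\theta_n(y)=i(x)+j\in\Z_{q_n}$. Then $D_{\theta_n}\subset T^{-1}E$, so $q_n\df(\theta_n)\le1/K_n\to0$. Moreover,
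\[
\int\rho\big(y,\zeta_n(\theta_n(y))\big)\,d\mu(y)\le m\int_Eg_n\,d\mu+\frac{\diam X}{n}\to0.
\]
Therefore every continuous function, and hence every indicator function, is an $L^1$ limit of functions of $\theta_n$. So the clocks are generating and Lemma \ref{lem:clocks} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Put $q_n=|\Gamma_n|$ and $\eps_n=\sum_{k\ge n}\gamma_k$. Let $F_n$ be the closed set of points $x$ for which some $z\in\Gamma_n$ satisfies
\[
\rho(T^jx,T^jz)\le\eps_n\qquad\text{for }0\le j<q_n.
\]
The maps $\psi_k$ given by the good approximations are constant-to-one. So for $m>n$ the composition $\psi_n\circ\cdots\circ\psi_{m-1}$ is defined on a proportion at least $\kappa_n\cdots\kappa_{m-1}$ of $\Gamma_m$. Its domain lies in $F_n$, because the periods increase. Letting $m\to\infty$ gives $\mu(F_n)\ge\prod_{k\ge n}\kappa_k$, so $\mu(F_n)\to1$.

Let $\zeta_n$ list $\Gamma_n$ in dynamical order. Then $s_n\to0$. For $x\in F_n$ and $z$ as above, $T^{q_n}z=z$ gives
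\[
\rho(T^{q_n}x,x)\le\rho\big(T(T^{q_n-1}x),T(T^{q_n-1}z)\big)+\rho(z,x).
\]
By uniform continuity of $T$ the right side tends to $0$ uniformly on $F_n$. Thus $r_n\to0$, and we conclude by Lemma \ref{lem:criterion}.
\end{proof}

\section{Periodic orbits with a prescribed itinerary}\label{sec:orbits}

\subsection{Standing assumptions}
In this section and the next, $T$ is a homeomorphism with Lipschitz constant $L\ge1$ and $\phi\colon X\to\R$ is continuous. After rescaling we assume $\diam X\le1$ and $|\phi|\le1$.

A \emph{segment} $(x,n)$, where $n\ge1$, is the sequence $x,Tx,\ldots,T^{n-1}x$. It is \emph{$\ell$-contracting} if $\phi_j(x)\le-\ell j$ for $1\le j\le n$. A point $x$ is $\ell$-contracting if all segments $(x,n)$ are. The \emph{exponent} of a periodic point is the mean of $\phi$ over its orbit. A periodic orbit of exponent $-\lambda<0$ contains a $\lambda$-contracting point, namely $T^jx$ with $j$ maximising $\phi_j(x)+\lambda j$.

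Segments $(x_1,n_1),\ldots,(x_k,n_k)$ form a \emph{cyclic $\delta$-chain} if $\rho(T^{n_i}x_i,x_{i+1})<\delta$ for all $i$ modulo $k$. Let $\xi_0,\ldots,\xi_{n-1}$ be their concatenation. A point $y$ \emph{$\eps$-closes} the chain if $T^ny=y$ and $\rho(T^ty,\xi_t)<\eps$ for $0\le t<n$.

We fix a point $p$ with $T^sp=p$ which is $2\ell_*$-contracting for some $\ell_*>0$. A point $u$ is \emph{homoclinic of phase $j$} if $\rho(T^{-t}u,T^{-t}p)\to0$ and $\rho(T^tu,T^{t+j}p)\to0$ as $t\to\infty$. Let $H(p)$ be the closure of the union of the orbits of homoclinic points. We assume the following.
\begin{enumerate}
\item[(H1)] For all $\ell,\eps>0$ there is $\delta>0$ such that every cyclic $\delta$-chain of $\ell$-contracting segments is $\eps$-closed by some point.
\item[(H2)] For every $\ell>0$ there are $r,b>0$ with the following property. If $(x,n)$ is $\ell$-contracting and $\rho(T^jx,T^jy)\le r$ for $0\le j<n$, then $\rho(T^jx,T^jy)\le e^{-b\min\{j,n-j\}}$ for $0\le j<n$.
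\item[(H3)] There are homoclinic points of every phase.
\item[(H4)] There is $0<a\le1$ such that for every $\eta>0$ there are $\delta>0$ and $N\ge1$ with the following property. If $\rho(y,p)<\delta$ and $\tau\ge N$, then some $z\in X$ and $\tau'\in[\tau,\tau+N]$ satisfy
\[
\rho(T^{-t}z,T^{-t}y)<\eta\ \text{ for all }t\ge0,\qquad\phi_{\tau'}(z)\ge a\tau',\qquad\rho(T^{\tau'}z,p)<\eta.
\]
\end{enumerate}

\subsection{Loops and anchored points}
A segment $(u,m)$ is a \emph{$\delta$-loop} if $u$ and $T^mu$ are at distance less than $\delta/2$ from $p$. Any finite list of $\delta$-loops is a cyclic $\delta$-chain.

\begin{lem}\label{lem:loops}
Let $\delta>0$. Every homoclinic point lies on an $\ell_*$-contracting $\delta$-loop. There is $N(\delta)\ge1$ such that $\ell_*$-contracting $\delta$-loops of every length $m\ge N(\delta)$ exist.
\end{lem}
\begin{proof}
Let $u$ be homoclinic of phase $j$. For large $k$ and $k'$ the segment $(T^{-ks}u,(k+k')s-j)$ is a $\delta$-loop through $u$. There is $t_0$ such that $\phi(T^tu)\le\phi(T^tp)+\ell_*/2$ for $t\le-t_0$ and $\phi(T^tu)\le\phi(T^{t+j}p)+\ell_*/2$ for $t\ge t_0$. So $\phi_i(T^{-ks}u)\le-3\ell_*i/2$ for $i\le ks-t_0$, and $\phi_i(T^{-ks}u)\le-3\ell_*i/2+C$ for all $i$, with $C$ independent of $k$. The loop is therefore $\ell_*$-contracting when $k$ is large. By (H3) its length can be any large integer.
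\end{proof}

Put $c=a/200$. For each $0<\ell\le\ell_*$ fix $r=r(\ell)$ and $b=b(\ell)$ as in (H2), taking $r\le\ell/3$ so small that
\begin{equation}\label{eq:osc}
\rho(u,v)\le r\quad\Longrightarrow\quad|\phi(u)-\phi(v)|\le c\ell.
\end{equation}
Let $\delta(\ell)$ be given by (H1) for $\ell$ and $\eps=r(\ell)$. A periodic point $x$ is \emph{$\ell$-anchored} if it is $\ell$-contracting and $\rho(x,p)<\delta(\ell)/2$. We write $d(x)$ for the least distance between distinct points of its orbit, with $d(x)=1$ for a fixed point.

\begin{lem}\label{lem:separation}
If $x$ is $\ell$-anchored with least period $q$, then $d(x)\ge r(\ell)L^{-q}$.
\end{lem}
\begin{proof}
Let $T^ix\ne T^{i+k}x$. Suppose that $\rho(T^tx,T^{t+k}x)\le r$ for all $t$. Then (H2), applied at the middle of the segment $(x,2mq)$, gives $\rho(x,T^kx)\le e^{-bmq}$ for every $m$, which is absurd. By periodicity $\rho(T^tx,T^{t+k}x)>r$ for some $t\in[i,i+q)$. Hence $L^q\rho(T^ix,T^{i+k}x)>r$.
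\end{proof}

\subsection{The inductive step}
The essential feature of the next proposition is that $\eps$ does not depend on $x$ or on its period.

\begin{prop}\label{prop:step}
For all $0<\ell\le\ell_*$ and $0<\beta<1$ there is $\eps=\eps(\ell,\beta)>0$ with the following property. Let $x$ be $\ell$-anchored with least period $q$ and exponent $-\lambda$, and let $E$ be a finite set of homoclinic points. Then for every sufficiently large $q'$ and every $w\colon\Z_{q'}\to\Z_q$ with at most $\eps q'/q$ breaks there is an $\ell/4$-anchored point $x'$ of least period $q'$ such that:
\begin{enumerate}[(i)]
\item its exponent $-\lambda'$ satisfies $0<\lambda'<(1-a/5)\lambda$;
\item there is $G\subset\Z_{q'}$ with $|G|\ge(1-\lambda/2)q'$ such that $w\colon G\to\Z_q$ is a constant-to-one surjection and
\[
\rho(T^{i+j}x',T^{w(i)+j}x)<\beta d(x)\qquad\text{for }i\in G,\ 0\le j<q;
\]
\item the orbit of $x'$ passes within $\ell$ of each point of $E$.
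\end{enumerate}
\end{prop}

\begin{proof}
Note that $\ell\le\lambda\le1$. Write $r=r(\ell)$, $b=b(\ell)$, and $d=d(x)$.

\emph{Step 1: constants.} Let $N_0=N(\delta(\ell))$, choose an integer $K\ge1$ with $e^{-bK}\le\beta r/(2L)$, and put
\[
\eps=\frac{c\ell}{2(2N_0+2K+3)}.
\]
These numbers depend only on $\ell$ and $\beta$. By Lemma \ref{lem:separation},
\begin{equation}\label{eq:K}
e^{-bKq}\le\big(\beta r/(2L)\big)^q\le\beta d/2.
\end{equation}

The remaining constants may depend on $x$, but not on $q'$ or $w$. Put $\eta_0=\min\{\beta d/4,\,r,\,\delta(\ell/4)/4\}$. Let $\delta_1\le\eta_0$ be given by (H1) for $\ell/3$ and $\eta_0$, and let $N_1=N(\delta_1)$. Apply (H4) with $\eta=\delta_1/4$ to get $\delta_2\le\eta$ and $N_2$. Choose a positive multiple $R$ of $s$ with $e^{-bR}<\delta_2$. From now on $q'$ is large compared with all these data, and
\[
n=\lceil(1-\lambda/4)q'\rceil.
\]

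\emph{Step 2: following the itinerary.} We fill the time interval $[0,n)$ with $\ell$-contracting $\delta(\ell)$-loops. We start with $(p,R)$, followed by one fixed loop through each point of $E$ (Lemma \ref{lem:loops}). We end with $(p,R)$. The interval $J$ left in between misses a number of times which is independent of $q'$.

Cut $J$ after each break of $w$. This gives at most $\eps q'/q+1$ intervals. In each of them take a longest subinterval $[i_0,i_0+kq)$, with $k\ge1$ and $w(i_0)=0$, which leaves at least $N_0$ times on either side, provided that one exists. Call it a \emph{run} and fill it with the loop $(x,kq)$. The rest of $J$ consists of intervals of length at least $N_0$, which we fill using Lemma \ref{lem:loops}.

We obtain a cyclic $\delta(\ell)$-chain $\xi_0,\ldots,\xi_{n-1}$ with $\xi_t=T^{w(t)}x$ on the runs. By (H1), some point $y$ $r$-closes it.

Remove the first $Kq$ and the last $(K+1)q$ times from each run, discarding runs that are too short, and let $G$ be the union of what remains. It is a disjoint union of blocks of length $q$, each mapped bijectively onto $\Z_q$ by $w$. Each interval into which $J$ was cut contains at most $2N_0+(2K+3)q$ times outside $G$. By the choice of $\eps$, for large $q'$ we have
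\begin{equation}\label{eq:G}
n-|G|\le c\ell q'.
\end{equation}
In particular $|G|\ge(1-\lambda/2)q'$. If $i\in G$ and $0\le j<q$, then $i+j$ lies in a run, at distance at least $Kq$ from its ends. So (H2) and \eqref{eq:K} give
\begin{equation}\label{eq:yclose}
\rho(T^{i+j}y,T^{w(i)+j}x)\le\beta d/2.
\end{equation}
The point $T^{-R}y$ follows the segment $(p,2R)$ within $r$. Another application of (H2) gives $\rho(y,p)\le e^{-bR}<\delta_2$.

The sum of $\phi(\xi_t)+\lambda$ over any block of $G$ is zero, and each term has modulus at most $2$. Using \eqref{eq:osc} and \eqref{eq:G}, we get for $0\le t\le n$
\begin{equation}\label{eq:ysums}
\phi_t(y)\le-(1-c)\ell t,\qquad|\phi_t(y)+\lambda t|\le c\ell q'+2(c\ell q'+q)\le4c\lambda q'.
\end{equation}

\emph{Step 3: adding a tail.} Apply (H4) to $y$ with $\tau=q'-n-N_1-N_2$ to get $z$ and $\tau'$. Put $v=T^{-n}z$. As $T^ny=y$, we have $\rho(T^tv,T^ty)<\eta\le r$ for $0\le t\le n$. In particular $\rho(v,p)<\eta+\delta_2\le\delta_1/2$, so $(v,n+\tau')$ is a $\delta_1$-loop.

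This loop is $\ell/3$-contracting. Indeed, for $t\le n$, \eqref{eq:osc} and \eqref{eq:ysums} give
\begin{equation}\label{eq:vsums}
\phi_t(v)\le-(1-2c)\ell t,\qquad|\phi_t(v)+\lambda t|\le5c\lambda q'.
\end{equation}
For $n\le t\le n+\tau'$ we use $t\le q'$, $n\ge3q'/4$, and $q'-n\le\lambda q'/4$ to obtain
\[
\phi_t(v)\le-\lambda n+5c\lambda q'+(q'-n)\le-(1/2-5c)\lambda q'\le-\ell t/3.
\]

The number $q'-n-\tau'$ lies in $[N_1,N_1+N_2]$. Append to $(v,n+\tau')$ an $\ell_*$-contracting $\delta_1$-loop of this length. By (H1), some point $x'$ $\eta_0$-closes the resulting chain, and $T^{q'}x'=x'$. By \eqref{eq:osc}, $x'$ is $\ell/4$-contracting. Also $\rho(x',p)<2\eta_0\le\delta(\ell/4)/2$. So $x'$ is $\ell/4$-anchored, and $\lambda'\ge\ell/4>0$.

For $0\le t<n$ we have $\rho(T^tx',T^ty)<2\eta_0$. Together with \eqref{eq:yclose} this proves (ii). It also gives $\rho(T^tx',\xi_t)<3r\le\ell$, which proves (iii).

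\emph{Step 4: exponent and least period.} Since $\tau'\ge\lambda q'/4-1-N_1-N_2$, for large $q'$ we get from \eqref{eq:osc} and \eqref{eq:vsums} that
\[
-\lambda'q'=\phi_{q'}(x')\ge-\lambda n-5c\lambda q'+a\tau'-(N_1+N_2)-c\lambda q'\ge-(1-a/4+7c)\lambda q'.
\]
As $7c<a/20$, this proves (i).

Suppose that the least period of $x'$ is a proper divisor of $q'$. Then $x'$ has a period $t\in[q'/3,q'/2]$. In particular $t\le n$, so \eqref{eq:osc} and \eqref{eq:vsums} yield
\[
-\lambda't=\phi_t(x')\le-\lambda t+6c\lambda q'\le-(1-18c)\lambda t.
\]
This contradicts (i), because $18c<a/5$.
\end{proof}

\section{Every system with flat stacks is royal}\label{sec:realise}

\begin{thm}\label{thm:realise}
Assume {\rm(H1)--(H4)}, and let $(Y,\nu,S)$ have flat stacks with heights $(h_k)$. There is a strict GIKN sequence for $T$ and $\phi$, whose periods form a subsequence of $(h_k)$, such that its limit $\mu$ satisfies
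\[
(X,\mu,T)\cong(Y,\nu,S),\qquad\int\phi\,d\mu=0,\qquad\supp\mu\supset H(p).
\]
\end{thm}

\begin{proof}
Fix an accurate generating sequence of clocks with heights $(h_k)$. Fix also finite sets $E_0\subset E_1\subset\cdots$ of homoclinic points whose union is dense in the set of all homoclinic points. Put $\ell_n=4^{-n}\ell_*$ and $x_0=p$.

We construct $\ell_n$-anchored points $x_n$ and, for $n\ge1$, a subsequence $(\theta_n)$ of the clocks. We denote the orbit of $x_n$ by $\Gamma_n$, its least period by $q_n$, and its exponent by $-\lambda_n$. We put $d_n=d(x_n)$, $\beta_0=1/4$, and
\[
\beta_n=2^{-n-2}\min_{i<n}d_i\quad(n\ge1),\qquad\eps_n=\min\{\eps(\ell_n,\beta_n),2^{-n}\}\quad(n\ge0).
\]
Observe that $\eps_n$ is known once $x_0,\ldots,x_{n-1}$ are.

\emph{The induction.} Let $n\ge0$ and suppose that $x_0,\ldots,x_n$ are given. If $n\ge1$, suppose also that $\theta_n$ has height $q_n$ and $q_n\df(\theta_n)<\eps_n/2$. Choose a clock $\theta_{n+1}$ far along the sequence. Its height $q_{n+1}>q_n$ is then large enough for Proposition \ref{prop:step} with the data $\ell_n,\beta_n,x_n,E_n$, and $q_{n+1}\df(\theta_{n+1})<\eps_{n+1}/2$. For $n\ge1$, Lemma \ref{lem:breaks} lets us require in addition a map $w_n\colon\Z_{q_{n+1}}\to\Z_{q_n}$ with at most $\eps_nq_{n+1}/q_n$ breaks such that
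\[
\nu(\theta_n\ne w_n\circ\theta_{n+1})<2^{-n}.
\]
For $n=0$ we take $w_0(i)=i\bmod q_0$ for $0\le i<q_1$. This map has at most one break, which is allowed for large $q_1$. Proposition \ref{prop:step} now provides $x_{n+1}$, of least period $q_{n+1}$, and a set $G_n\subset\Z_{q_{n+1}}$.

\emph{The GIKN sequence.} Put $\gamma_n=\beta_nd_n$. The map $T^ix_{n+1}\mapsto T^{w_n(i)}x_n$, $i\in G_n$, shows that $\Gamma_{n+1}$ is a $(\gamma_n,1-\lambda_n/2)$-good approximation of $\Gamma_n$. We have $\lambda_{n+1}<(1-a/5)\lambda_n$ and, since $d_i\le1$,
\[
\gamma_n\le2^{-n-2}\min_{i\le n}d_i.
\]
So $(\Gamma_n)_{n\ge1}$ is a strict GIKN sequence, and its limit $\mu$ satisfies $\int\phi\,d\mu=0$. By Proposition \ref{prop:step}(iii) and Theorem \ref{thm:GIKN}, the closed invariant set $\supp\mu$ contains every $E_n$. Hence it contains $H(p)$.

\emph{The isomorphism.} For $n\ge1$ define $\pi_n\colon Y\to\Gamma_n$ by $\pi_n(y)=T^{\theta_n(y)}x_n$, and let
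\[
Z_n=\{\theta_n\ne w_n\circ\theta_{n+1}\}\cup\{\theta_{n+1}\notin G_n\}.
\]
By \eqref{eq:uniform}, $\nu(Z_n)\le2^{-n}+\lambda_n$, which is summable. Outside $Z_n$ we have $\rho(\pi_{n+1},\pi_n)<\gamma_n$. By the Borel--Cantelli lemma, $\pi_n$ converges almost everywhere to a map $\pi\colon Y\to X$.

Outside $D_{\theta_n}$ we have $\pi_n\circ S=T\circ\pi_n$, so $\pi\circ S=T\circ\pi$ almost everywhere. By \eqref{eq:uniform}, the total variation norm of $(\pi_n)_*\nu-\mu_n$ is at most $q_n\df(\theta_n)$, which tends to $0$. So $\pi_*\nu=\mu$.

Finally, outside $\bigcup_{k\ge n}Z_k$ we have
\[
\rho(\pi,\pi_n)\le\sum_{k\ge n}\gamma_k\le d_n/4.
\]
There $\theta_n(y)$ is the index of the point of $\Gamma_n$ nearest to $\pi(y)$. Thus $\theta_n$ agrees with a Borel function of $\pi$ outside a set whose measure tends to $0$. Since $(\theta_n)$ is generating, every measurable subset of $Y$ is, modulo $\nu$, the $\pi$-preimage of a Borel set. Therefore $\pi$ is an isomorphism.
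\end{proof}

\section{Skew products and partially hyperbolic diffeomorphisms}\label{sec:smooth}

\subsection{Step skew products}
Let $f_1,\ldots,f_k$ be $C^1$ diffeomorphisms of $\Sone=\R/\Z$. On $X=\{1,\ldots,k\}^{\Z}\times\Sone$ put
\[
T(\omega,t)=(\sigma\omega,f_{\omega_0}(t)),\qquad\phi(\omega,t)=\log|f'_{\omega_0}(t)|,
\]
where $\sigma$ is the shift. Then $\int\phi\,d\mu$ is the fibre exponent of $\mu$. Let $\rho$ be the maximum of the circle distance and of $2^{-\min\{|i|:\,\omega_i\ne\omega'_i\}}$, so that $T$ is Lipschitz. For a word $v=v_0\ldots v_{m-1}$ write $f_v=f_{v_{m-1}}\circ\cdots\circ f_{v_0}$. With \cite{GIKN} as the model, we call $T$ a \emph{GIKN skew product} if:
\begin{enumerate}
\item[(S1)] for every $t$ the points $f_v(t)$ are dense in $\Sone$;
\item[(S2)] for every $t$ there is a word $v$ with $|f_v'(t)|>1$;
\item[(S3)] some $f_v$ has a fixed point $t_0$ with $|f_v'(t_0)|<1$.
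\end{enumerate}
For example, one may take an irrational rotation together with a map that has a hyperbolic attractor and a hyperbolic repeller.

\begin{prop}\label{prop:skew}
Every GIKN skew product satisfies {\rm(H1)--(H4)} for some $p$ with $H(p)=X$.
\end{prop}
\begin{proof}
Take $v$ and $t_0$ from (S3), and put $s=|v|$ and $p=(\ldots vv.vv\ldots,t_0)$. After moving $p$ along its orbit and permuting $v$ cyclically, $p$ is $2\ell_*$-contracting for some $\ell_*>0$. Let $I$ be a small closed arc around $t_0$ which $f_v$ contracts into itself.

(H1) and (H2). Let $r<1/4$ be so small that each $\log|f_i'|$ varies by less than $\ell/2$ on arcs of radius $r$. Suppose that $((\omega,t),n)$ is $\ell$-contracting. By induction on $j\le n$, the map $f_{\omega_0\ldots\omega_{j-1}}$ sends the closed arc of radius $r$ around $t$ into the arc of radius $re^{-\ell j/2}$ around the image of $t$. A point which follows the segment within $r$ has the same symbols on $[0,n)$. This gives (H2) with $b=\min\{\ell/2,\log2\}$.

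For (H1) take also $r<\eps$ and $\delta<r(1-e^{-\ell/2})$. Concatenate the words read along the segments of a cyclic $\delta$-chain. The corresponding fibre map sends the arc of radius $r$ around the initial fibre coordinate into itself, so it has a fixed point there. For small $\delta$, this fixed point and the periodic repetition of the word form a point which $\eps$-closes the chain.

(H3). Let $f_i$ act on $\Sone\times\Z_s$ by $(t,j)\mapsto(f_i(t),j+1)$, and let $Z$ be a minimal nonempty closed forward invariant set. Its translates by $\Z_s$ are minimal, hence pairwise equal or disjoint. By (S1) they cover $\Sone\times\Z_s$. So $Z$ is open and contains a whole circle, and by invariance it is the whole space. Thus there are words $u$ of any length modulo $s$ with $f_u(t_0)\in I$. The point $(\ldots vv.uvv\ldots,t_0)$ is homoclinic of phase $-|u|$.

To see that $H(p)=X$, fix $(\omega,t)$ and $m$. By (S1) choose $u_1$ with $f_{u_1}(t_0)$ close to $f_{\omega_{-m}\ldots\omega_{-1}}^{-1}(t)$, and then $u_2$ such that $u=u_1\omega_{-m}\ldots\omega_mu_2$ satisfies $f_u(t_0)\in I$. The orbit of the corresponding homoclinic point passes close to $(\omega,t)$.

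(H4). By (S2) and compactness there are $a_0,C_0>0$ such that for all $t$ and $\tau$ some word $u$ of length $\tau$ has $\log|f_u'(t)|\ge a_0\tau-C_0$. By (S1) and compactness, every point of $\Sone$ is sent into $I$ by a word of bounded length.

Given $\eta$ and $y=(\omega,t)$, choose $m$ with $2^{-m}<\eta$. Let $z=(\omega',t)$, where $\omega'_i=\omega_i$ for $i\le m$ and $\omega'$ continues with an expanding word of length $\tau$ for the current fibre point, then a word of bounded length leading into $I$, and then $vv\ldots$. The backward orbits of $y$ and $z$ are $\eta$-close. There is $C=C(\eta)$ such that $\rho(T^{\tau'}z,p)<\eta$ for some $\tau'\in[\tau,\tau+C]$. As $\phi$ is bounded, $\phi_{\tau'}(z)\ge a_0\tau'/2$ once $\tau$ is large in terms of $\eta$.
\end{proof}

\subsection{Diffeomorphisms}
Let $f$ be a $C^1$ diffeomorphism of a closed connected manifold $M$. Let $X$ be a locally maximal chain recurrence class with a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$, where $\dim E^c=1$ and the other two bundles are nontrivial. For transitive $f$ we have $X=M$.

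Take an adapted metric \cite{Gou} and declare the three bundles orthogonal. In this continuous metric, with $E^{cs}=E^s\oplus E^c$ and $\mathfrak m$ denoting the conorm, there is $\sigma_0>0$ such that
\begin{equation}\label{eq:adapted}
\phi:=\log\|Df|E^c\|=\log\|Df|E^{cs}\|,\qquad\mathfrak m(Df|E^u)\ge e^{\sigma_0}\max\{1,e^\phi\}.
\end{equation}
The central exponent of an ergodic measure is the integral of $\phi$. The distance $\rho$ comes from any smooth metric.

Let $p\in X$ be a saddle with negative central exponent. We say that $p$ has \emph{period-one class} if $W^u(p)$ meets $W^s(f^jp)$ transversally for every $j$, see \cite[Section 2.2]{AC}. We do not repeat the definition of a \emph{flip-flop configuration} formed by $p$ and a dynamical blender \cite[Section 4]{BBD}, as we use only the following parts of it. There are an open set $U$ and a family $\mathfrak D$ of $C^1$ discs of dimension $\dim E^u$ in $U$ such that:
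\begin{enumerate}
\item[(F1)] the maximal invariant set in $\overline U$ is hyperbolic, with unstable dimension larger than $\dim E^u$;
\item[(F2)] the image under $f$ of each disc in $\mathfrak D$ contains a disc in $\mathfrak D$;
\item[(F3)] the unstable manifold of the orbit of $p$ contains a disc $\Delta^u$ such that all discs $C^1$-close to $\Delta^u$ belong to $\mathfrak D$;
\item[(F4)] the stable manifold of the orbit of $p$ contains a compact submanifold with boundary $\Delta^s$ which meets every disc in $\mathfrak D$.
\end{enumerate}

\begin{prop}\label{prop:diffeo}
If $p$ has period-one class and belongs to a flip-flop configuration, then $T=f|_X$ satisfies {\rm(H1)--(H4)}, after moving $p$ along its orbit.
\end{prop}
\begin{proof}
Move $p$ so that it is $2\ell_*$-contracting for some $\ell_*>0$. As $X$ is a chain recurrence class, it contains every point whose $\alpha$- and $\omega$-limit sets lie in $X$. So (H3) holds.

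(H1). Call a segment in $X$ \emph{$\ell'$-quasi-hyperbolic} if the averages of $\log\|Df|E^{cs}\|$ over its initial parts are at most $-\ell'$, the averages of $\log\mathfrak m(Df|E^u)$ over its final parts are at least $\ell'$, and the second function exceeds the first by at least $2\ell'$ at each point. The Liao--Gan lemma \cite{Gan} states that for every $\ell'>0$ there are $C,\delta_0>0$ such that, for $\delta\le\delta_0$, every cyclic $\delta$-chain of such segments is $C\delta$-closed by a point of $M$.

Approximate our metric by a smooth one, with an accuracy depending on $\ell$. By \eqref{eq:adapted}, $\ell$-contracting segments are then $\ell'$-quasi-hyperbolic for $\ell'=\min\{\ell,\sigma_0\}/4$. For small $\delta$ the closing point lies in $X$, by local maximality.

(H2). Let $v_j=\exp_{f^jx}^{-1}(f^jy)=v_j^{cs}+v_j^u$ and $|v_j|=\max\{\|v^{cs}_j\|,\|v_j^u\|\}$. Given $\eta>0$, for small $r$ we have $|v_{j+1}-Df\,v_j|\le\eta|v_j|$. Take $\eta$ small in terms of $\ell$ and $\sigma_0$.

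If $\|v^u_j\|\ge\|v_j^{cs}\|$, then by \eqref{eq:adapted} the same holds at time $j+1$, and $|v_{j+1}|\ge e^{\sigma_0/2}|v_j|$. Hence $|v_j|\le e^{-\sigma_0(n-1-j)/2}|v_{n-1}|$ in this case. Otherwise $\|v^u_i\|<\|v_i^{cs}\|$ for all $i\le j$. Then $|v_{i+1}|\le e^{\phi(f^ix)+\ell/2}|v_i|$ for $i<j$, and $|v_j|\le e^{-\ell j/2}|v_0|$. Decreasing $r$ absorbs the constants, and (H2) follows.

(H4). By (F1), every invariant measure carried by $X\cap\overline U$ gives $\phi$ a positive integral. So there are $a_0,C_0>0$ such that $\phi_m(x)\ge a_0m-C_0$ for all segments $(x,m)$ in $X\cap\overline U$. Indeed, otherwise empirical measures of such segments would accumulate on an invariant measure with nonpositive integral.

Fix $\eta>0$. Let $W(y)$, $y\in X$, be local strong unstable discs, depending continuously on $y$ in the $C^1$ topology \cite{HPS}. Take them so small that $\rho(f^{-t}z,f^{-t}y)<\eta$ for $z\in W(y)$ and $t\ge0$. Choose $k$ such that $f^{-k}(\Delta^u)$ lies in the interior of $W(p)$. By (F3), if $y$ is close to $p$, then $f^k(W(y))$ contains a disc in $\mathfrak D$. By (F2) and (F4), for every $\tau$ there is then $z\in W(y)$ with
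\[
f^{k+i}z\in U\ \text{ for }0\le i\le\tau,\qquad f^{k+\tau}z\in\Delta^s.
\]
Both limit sets of $z$ lie in $X$, so $z\in X$. Each point of $\Delta^s$ comes within $\eta$ of $p$ after at most $k'=k'(\eta)$ steps. Hence $\rho(f^{\tau'}z,p)<\eta$ for some $\tau'\in[\tau+k,\tau+k+k']$. As before, $\phi_{\tau'}(z)\ge a_0\tau'/2$ once $\tau$ is large in terms of $\eta$.
\end{proof}

The period-one assumption cannot simply be omitted. If $X$ splits into several disjoint compact pieces which are cyclically permuted, then it carries no weakly mixing measure.

Let $\mathcal R(M)$ be the $C^1$-open set of robustly transitive diffeomorphisms which are partially hyperbolic on $M$ as above and have saddles with central exponents of both signs.

\begin{cor}\label{cor:open}
There is an open and dense set $\mathcal R_0(M)\subset\mathcal R(M)$ of diffeomorphisms which satisfy {\rm(H1)--(H4)} with $X=M$. For a residual subset of it, $H(p)=M$.
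\end{cor}
\begin{proof}
We use two known results. First, consider an open set of diffeomorphisms on which continuations of two saddles of unstable dimensions $i$ and $i+1$ lie in the same chain recurrence class. Then an open and dense subset of it has a flip-flop configuration with a saddle of unstable dimension $i$, and such configurations persist under perturbation; see \cite[Proposition 4.2 and Section 5.2]{BBD} and \cite[Proposition 2.28]{BZ}. This applies locally in $\mathcal R(M)$ with $i=\dim E^u$.

Second, for a $C^1$-generic transitive diffeomorphism of a connected manifold, every saddle has period-one class and its homoclinic points are dense \cite[Theorem 4]{AC}. Having period-one class is an open condition, because it involves finitely many transverse intersections. Now apply Proposition \ref{prop:diffeo}.
\end{proof}

\section{Royal measures up to isomorphism}\label{sec:main}

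We can now state the classification.

\begin{thm}\label{thm:main}
Let $F$ be a GIKN skew product or a diffeomorphism in $\mathcal R_0(M)$. For every system $(Y,\nu,S)$ the following are equivalent.
\begin{enumerate}
\item It is isomorphic to a royal measure of some continuous map of a compact metric space.
\item It has flat stacks.
\item It is isomorphic to a nonhyperbolic royal measure of $F$ which is the limit of a strict GIKN sequence.
\end{enumerate}
The measure in {\rm(3)} can be chosen with full support for every GIKN skew product and for every $F$ in a residual subset of $\mathcal R_0(M)$.
\end{thm}
\begin{proof}
Theorem \ref{thm:flat} shows that (1) implies (2). Theorem \ref{thm:realise}, together with Proposition \ref{prop:skew} or Corollary \ref{cor:open}, shows that (2) implies (3) and gives the statement on supports. Clearly (3) implies (1).
\end{proof}

Rank-one systems are loosely Kronecker and have simple spectrum \cite{Fer,ORW}, and rigid systems have singular spectrum. So Theorem \ref{thm:flat} contains the classification up to Kakutani equivalence from \cite{KL}, and it gives the following.

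\begin{cor}
Every aperiodic royal measure has rank one, is rigid along the periods of its GIKN sequence, and has simple singular spectrum. In particular, it is not mixing.
\end{cor}

In the other direction, the class is rich.

\begin{cor}\label{cor:examples}
Let $F$ be as in Theorem \ref{thm:main}. Every ergodic rotation of an infinite compact metrisable abelian group is isomorphic to a nonhyperbolic royal measure of $F$. So is a generic automorphism of a nonatomic standard probability space. In particular, $F$ has weakly mixing nonhyperbolic royal measures.
\end{cor}
\begin{proof}
Consider the rotation by $g$, with an invariant metric. Choose $q_n\to\infty$ with $q_ng\to0$, and put $\zeta_n(i)=ig$ for $0\le i<q_n$. The images of $\zeta_n$ become dense. For $0\le i,j<q_n$, the point $\zeta_n(i+j)$ differs from $(i+j)g$ by $0$ or $q_ng$. Thus Lemma \ref{lem:criterion} applies, and the rotation has flat stacks.

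In the weak topology, a generic automorphism admits a cyclic approximation with speed $o(1/n)$ \cite{KS,Katok}, and such an approximation is an accurate generating sequence of clocks. A generic automorphism is also weakly mixing \cite{Halmos}.
\end{proof}

Finally, condition (2) cannot be replaced by rank one and rigidity. The system below is a well-known construction of Katok. We include the verification, as we do not know a reference for it.

\begin{ex}\label{ex:Katok}
Let $(Y,\nu,S)$ be the rank-one system defined by the words
\[
W_0=0,\qquad W_{n+1}=W_n^{k_n}(W_n1)^{k_n},\qquad h_n=|W_n|,\qquad k_n=(n+1)h_n,
\]
where $1$ marks a spacer. The $(n+1)$-st tower has a lower part with name $W_n^{k_n}$ and an upper part with name $(W_n1)^{k_n}$. Each part contains half of every level of the $n$-th tower. Both names have period $h_n(h_n+1)=o(h_{n+1})$, so $S$ is rigid along $h_n(h_n+1)$.

Let $A$ be the set of points with symbol $0$. By ergodicity, $c_0=\nu(A\triangle S^{-1}A)>0$. Put $A_n=A\triangle S^{-h_n}A$. The lower part, without its top $h_n$ levels, is disjoint from $A_n$. On the upper part, apart from $O(h_n)$ levels, $S^{h_n}y$ and $S^{-1}y$ have the same symbol. It follows that $\nu(A_n)\to c_0/2$.

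Suppose that $S$ has an accurate generating sequence of clocks. Let $\theta$ run through it, let $q$ be its height, and define $n$ by $h_n<10q\le h_{n+1}$. Consider
\[
\Phi=\frac1q\sum_{j<q}\mathbf 1_{A_n}\circ S^j.
\]
This function vanishes on the lowest $k_nh_n-h_n-q$ levels of the $(n+1)$-st tower, which have measure at least $1/2-1/10-o(1)$.

On the other hand, $\nu(A\triangle\theta^{-1}(I))=o(1)$ for some $I\subset\Z_q$. Outside a set of measure $10q\df(\theta)=o(1)$ we have $\theta\circ S^j=\theta+j$ for all $0\le j\le10q$. Hence $\nu(A_n\triangle\theta^{-1}(I'))=o(1)$ for $I'=I\triangle(I-h_n)$, and $\Phi$ is $o(1)$-close in $L^1$ to the constant $|I'|/q$. Since $\int\Phi\,d\nu\to c_0/2$, we get $\Phi\to c_0/2>0$ in $L^1$, a contradiction. So this rigid rank-one system is not isomorphic to any royal measure.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AC} F. Abdenur and S. Crovisier. Transitivity and topological mixing for $C^1$ diffeomorphisms. In \emph{Essays in Mathematics and its Applications}, Springer, 2012. arXiv:1111.4206.

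\bibitem{BBD} J. Bochi, C. Bonatti, and L. J. D\'iaz. Robust criterion for the existence of nonhyperbolic ergodic measures. \emph{Comm. Math. Phys.}, 344:751--795, 2016.

\bibitem{BDG} C. Bonatti, L. J. D\'iaz, and A. Gorodetski. Non-hyperbolic ergodic measures with large support. \emph{Nonlinearity}, 23:687--705, 2010.

\bibitem{BZ} C. Bonatti and J. Zhang. On the existence of non-hyperbolic ergodic measures as the limit of periodic measures. \emph{Ergodic Theory Dynam. Systems}, 39:2932--2967, 2019. arXiv:1606.06119.

\bibitem{CD} C. Crispim and L. J. D\'iaz. Denseness of zero entropy aperiodic ergodic measures. arXiv:2603.28398, 2026.

\bibitem{DGWY} L. J. D\'iaz, K. Gelfert, X. Wang, and J. Yang. Lyapunov spectrum of homoclinic classes. arXiv:2604.25063, 2026.

\bibitem{DG} L. J. D\'iaz and A. Gorodetski. Non-hyperbolic ergodic measures for non-hyperbolic homoclinic classes. \emph{Ergodic Theory Dynam. Systems}, 29:1479--1513, 2009.

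\bibitem{Fer} S. Ferenczi. Systems of finite rank. \emph{Colloq. Math.}, 73:35--65, 1997.

\bibitem{Gan} S. Gan. A generalized shadowing lemma. \emph{Discrete Contin. Dyn. Syst.}, 8:627--632, 2002.

\bibitem{GIKN} A. S. Gorodetski, Yu. S. Ilyashenko, V. A. Kleptsyn, and M. B. Nalsky. Nonremovable zero Lyapunov exponents. \emph{Funct. Anal. Appl.}, 39:21--30, 2005.

\bibitem{Gou} N. Gourmelon. Adapted metrics for dominated splittings. \emph{Ergodic Theory Dynam. Systems}, 27:1839--1849, 2007.

\bibitem{Halmos} P. R. Halmos. In general a measure preserving transformation is mixing. \emph{Ann. of Math.}, 45:786--792, 1944.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh, and M. Shub. \emph{Invariant manifolds}. Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Katok} A. Katok. \emph{Combinatorial constructions in ergodic theory and dynamics}. University Lecture Series 30, Amer. Math. Soc., 2003.

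\bibitem{KS} A. B. Katok and A. M. Stepin. Approximations in ergodic theory. \emph{Russian Math. Surveys}, 22(5):77--102, 1967.

\bibitem{King} J. L. King. Flat stacks, joining-closure and genericity. Preprint, 2001.

\bibitem{KN} V. A. Kleptsyn and M. B. Nalsky. Stability of the existence of nonhyperbolic measures for $C^1$-diffeomorphisms. \emph{Funktsional. Anal. i Prilozhen.}, 41(4):30--45, 2007.

\bibitem{KL} D. Kwietniak and M. \L\k{a}cka. Feldman-Katok pseudometric and the GIKN construction of royal nonhyperbolic ergodic measures. arXiv:1702.01962, revised version.

\bibitem{ORW} D. S. Ornstein, D. J. Rudolph, and B. Weiss. Equivalence of measure preserving transformations. \emph{Mem. Amer. Math. Soc.}, 37(262), 1982.

\bibitem{QS} A. Quas and T. Soo. Ergodic universality of some topological dynamical systems. \emph{Trans. Amer. Math. Soc.}, 368:4137--4170, 2016.

\end{thebibliography}

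\end{document}
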